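# Optimality of staircase designs under general within-cluster correlation

Claude

*Autonomous unpublished manuscript*

## Abstract

Numerical searches for efficient incomplete stepped-wedge trials typically return a staircase along the diagonal of the design, sometimes with extra observations in two corners. Existing proofs for incomplete designs treat very small trials with exchangeable correlation. We allow any number of periods and any number of participants, up to a cap, in each cluster-period. We prove that the optimal design is a staircase, possibly wrapping round into the corners, for every rollout schedule and sample size if and only if the inverse covariance matrix of the cluster-period effects is a diagonally dominant M-matrix. This class contains block-exchangeable correlation, exponential decay and all their mixtures. We then construct the best basic staircase and give necessary and sufficient conditions for it to be optimal among all unidirectional designs. For many periods and a correlation function $k$ on the unit interval, the boundary of exact optimality is $k'(0)^2+2k''(0)=4\pi^2$. For closed cohorts, we obtain the optimal allocation of the basic staircase with any number of sequences, and show that this design is nearly optimal per measured cluster-period in long trials.

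## 1. Introduction

In a stepped-wedge design (SWD), clusters move from control to intervention at randomised times (Hussey and Hughes, 2007). When every cluster is measured in every period and the correlation is exchangeable, the best allocation of clusters to sequences is known (Lawrie et al., 2015; Girling and Hemming, 2016). Measurement is expensive, however, and correlation within a cluster often decays over time (Kasza et al., 2019). Investigators must therefore decide where to collect data under a more general dependence structure.

The staircase design (SCD) of Grantham et al. (2024) collects data only near each cluster's switch. Most of the evidence for this choice is computational. Kasza and Forbes (2019) found that the most informative cells of an SWD lie on its diagonal and in its off-diagonal corners, now called hot spots. Hooper et al. (2020) and Rezaei-Darzi et al. (2023) reached similar patterns by successively deleting participants or cells. In their review, Watson et al. (2023) note that the available exact methods extend neither to more complex covariances nor to problems in which individual observations are allocated.

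Two recent papers are closest to ours. Pain and Singh (2026) take the staircase shape as given, prove an equivalence theorem for the allocation of clusters, and solve balanced designs with three or four sequences under block-exchangeable correlation. Hooper and Girling (2026) let each cell be measured fully or not at all. They solve the two-period problem and conjecture the solution for more periods. They also ask what happens when the number of participants in a cell may vary between zero and a maximum, and they note that no formula is known for the onset of hot spots under decaying correlation.

We study the problem with variable cell sizes, with the number of clusters either fixed or paid for. Theorem 3.1 identifies exactly the covariance matrices for which optimal designs always have staircase form. It shows that the diagonal and the hot spots are parts of a single band drawn on a cylinder. Theorem 3.2 gives a cost condition that excludes hot spots. Theorem 3.5 determines exactly when an explicit basic staircase is the best of all designs, and Theorem 3.6 finds the limiting boundary of this region. Theorem 3.7 treats closed cohorts.

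We use two existing ideas. The first is to optimise the design and the estimator's coefficients together. It goes back to Elfving (1952), underlies the algorithm of Girling described by Watson et al. (2023), and gives the lasso formulation of Sagnol and Pauwels (2019). The second is the comparison principle for obstacle problems (Kinderlehrer and Stampacchia, 1980), which we apply to pairs of clusters. All proofs are in the Supplementary Material.

## 2. Model

Consider a trial with $T\ge2$ periods and groups of clusters $j=1,\dots,J$. Group $j$ contains $K_j>0$ clusters, each of which spends $s_j\in\{0,\dots,T\}$ periods under control and then switches. Write $x^{(s)}_t=1\{t>s\}$ and $x_j=x^{(s_j)}$. We number the groups so that $s_1\le\dots\le s_J$, and assume $s_1<s_J$. Ties are allowed, so taking every $K_j=1$ describes an arbitrary trial cluster by cluster.

Each cluster in group $j$ supplies $n_{jt}\ge0$ new participants in period $t$. We treat the $n_{jt}$ as real numbers. The outcome of participant $i$ in cluster $k$ is

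$$Y_{jkti}=\beta_t+\theta x_{jt}+U_{jkt}+\epsilon_{jkti}.$$

The period effects $\beta_t$ are fixed and unrestricted. The vectors $(U_{jk1},\dots,U_{jkT})$ have mean zero and positive definite covariance $\Sigma$. The errors have mean zero and variance $\sigma^2>0$. These vectors and errors are mutually independent. Closed cohorts are considered in Section 3.4.

Give each cluster-period mean in cell $(j,t)$ the coefficient $a_{jt}$. The resulting estimator of $\theta$ is unbiased exactly when

$$\sum_jK_ja_j=0,\qquad \sum_jK_jx_j^\top a_j=1. \tag{1}$$

By the Gauss–Markov theorem, the generalised least squares estimator has variance

$$\operatorname{Var}(\hat\theta)=\min_{a\text{ satisfying }(1)}F(a,n),\qquad F(a,n)=\sum_jK_j\Big(a_j^\top\Sigma a_j+\sigma^2\sum_t\frac{a_{jt}^2}{n_{jt}}\Big). \tag{2}$$

Here $0/0=0$, and $z/0=\infty$ for $z>0$.

We call $\Sigma$ a **potential matrix** if $Q=\Sigma^{-1}$ is a diagonally dominant M-matrix (Dellacherie et al., 2014), that is,

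$$Q_{tt'}\le0\quad(t\ne t'),\qquad Q\mathbf 1\ge0 .$$

The first condition says that the partial correlations between periods are nonnegative. The second says that the best linear estimator of a common mean gives no period a negative weight.

A correlation sequence is **completely monotone** if $\rho_h=\int_{[0,1]}r^h\,\nu(dr)$ for a probability measure $\nu$, where $0^0=1$. Mass at $1$ represents a persistent cluster effect, mass at $0$ an independent cluster-period effect, and mass at $r\in(0,1)$ exponential decay. The block-exchangeable and decay models of Pain and Singh (2026) both have this form.

**Proposition 2.1.** *If $(\rho_h)$ is completely monotone, $\rho_1<1$ and $\tau^2>0$, then $\tau^2(\rho_{|t-t'|})_{t,t'=1}^T$ is a potential matrix.*

This is an instance of a standard property of Stieltjes functions (Schilling et al., 2010). We include a short proof.

## 3. Optimal Design

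### 3.1 Shape of the optimal design

Fix the groups, a sample size $N>0$ and caps $M_t\in(0,\infty]$. The admissible designs satisfy

$$0\le n_{jt}\le M_t,\qquad \sum_{j,t}K_jn_{jt}\le N. \tag{3}$$

A design is *optimal* if it minimises (2) subject to (3) and uses the fewest participants among all minimisers. A design that attains a prescribed precision with the fewest participants is optimal for its own value of $N$.

Suppose that groups $1,\dots,q$ are treated in period $t$. Read column $t$ of the design downwards, starting at the next group to switch and returning from the bottom to the top:

$$n_{q+1,t},\ \dots,\ n_{Jt},\ n_{1t},\ \dots,\ n_{qt}. \tag{4}$$

We call the design a **wrapped staircase** if, in every period, this list is first nonincreasing and then nondecreasing. Equivalently, when the groups are placed on a circle, those whose sample size exceeds any given level form a single arc at the diagonal. Figure 1 shows how such a band produces hot spots.

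```
period   1 2 3 4 5 6
s = 0    1 1 . . . 1
s = 1    0 1 1 . . .
s = 2    0 0 1 1 . .
s = 3    . 0 0 1 1 .
s = 4    . . 0 0 1 1
s = 5    . . . 0 0 1
s = 6    0 . . . 0 0
```

*Figure 1. The sampled cells of a wrapped staircase (0 = control, 1 = intervention). The corner cells join the band when the top and bottom edges are glued together.*

**Theorem 3.1 (Staircase theorem).** *The optimal design exists and is unique. The following are equivalent.*

1. *$\Sigma$ is a potential matrix.*
2. *For every choice of groups, caps and $N$, the optimal design is a wrapped staircase.*

*When these hold, the estimator's coefficients in the optimal design satisfy*

$$a_{q+1,t}\le\dots\le a_{Jt}\le a_{1t}\le\dots\le a_{qt} \tag{5}$$

*in every period, and within a period $n_{jt}$ is a nondecreasing function of $|a_{jt}|$.*

The theorem applies to any number of clusters and any rollout schedule, however irregular. It therefore also describes every design in which the schedule and the allocation have themselves been optimised. By (1) and (5), any sampled period in which both conditions occur is sampled on both sides of the diagonal.

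Now let a cluster cost $c_c>0$ and a participant cost $c_p>0$. A design is *cost-optimal* if it minimises the variance for a given budget. The minimum is over cell sizes within the caps, real numbers $K_j$, and switch times from any prescribed set.

**Theorem 3.2 (Absence of hot spots).** *Let $\Sigma$ be a potential matrix with $c_c\Sigma_{tt}<c_p\sigma^2$ for all $t$. In every cost-optimal design, treated cells have nonnegative coefficients and control cells have nonpositive coefficients. Moreover, in every period,*

$$n_{1t}\le\dots\le n_{qt},\qquad n_{q+1,t}\ge\dots\ge n_{Jt}.$$

Thus sampling decreases away from the diagonal whenever the within-period intracluster correlation (ICC) is below $c_p/(c_p+c_c)$. Section S6 shows that this bound is sharp for the conclusion about signs.

These results describe the design period by period. Under block-exchangeable correlation the same description holds cluster by cluster.

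**Proposition 3.3.** *Let $\Sigma=\tau_0^2\mathbf 1\mathbf 1^\top+\omega^2I$ with $\omega>0$, and let the caps be equal. In the optimal design, each list $n_{j,s_j+1},\dots,n_{jT},n_{j1},\dots,n_{j,s_j}$ is first nonincreasing and then nondecreasing.*

This stronger property fails under decay. Take $T=5$, $\Sigma_{tt'}=r^{|t-t'|}$ with $0<r<1$, no caps, and two clusters with switch times $1$ and $4$. By the limit in Section S3, as $N\to\infty$ both clusters are sampled in the proportions

$$r:\ 1-r+r^2:\ (1-r)^2:\ 1-r+r^2:\ r .$$

Each cluster has a second peak where the other one switches.

### 3.2 Exact optimal designs

Let $\Sigma=\tau^2R$ with $R=(\rho_{|t-t'|})$, $\rho_0=1$ and $0<\rho_1<1$. Write $\rho_1=\cos\phi$ with $0<\phi<\pi/2$. We remove the caps and optimise over all switch times in $\{0,\dots,T\}$, all real allocations of $K$ clusters, and all placements of $N$ participants.

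In a *basic staircase*, sequence $s$ is sampled only in periods $s$ and $s+1$. Sequences $0$ and $T$ are sampled once, as in the dog-leg design of Hooper and Bourke (2014). For $\alpha\in\mathbb R^T$, put $\alpha_0=\alpha_{T+1}=0$ and define

$$d_s(\alpha)=\sqrt{\alpha_s^2+\alpha_{s+1}^2-2\rho_1\alpha_s\alpha_{s+1}},\qquad L(\alpha)=\sum_{s=0}^Td_s(\alpha),\qquad \ell=\min_{\sum_t\alpha_t=1}L(\alpha).$$

**Lemma 3.4.** *The minimum $\ell$ is the unique number for which the recursion*

$$\xi_1=0,\qquad \cos(\xi_{t+1}+\phi)=\cos\xi_t-\ell\quad(1\le t\le T) \tag{6}$$

*has a solution in $[0,\pi-\phi]$ with $\xi_{T+1}=\pi-\phi$. The minimiser $\alpha$ is unique, positive and symmetric, and satisfies*

$$\frac{\alpha_{t+1}}{\alpha_t}=\frac{\sin(\xi_{t+1}+\phi)}{\sin\xi_{t+1}}\quad(1\le t<T). \tag{7}$$

*Furthermore,*

$$2(1-\rho_1)<\ell^2\le2(1-\rho_1)+\frac{2\pi^2(1+\rho_1)}{(T+1)^2}. \tag{8}$$

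The angles increase with $\ell$, so a one-dimensional search solves (6). From now on $\alpha$ denotes the minimiser and $d_s=d_s(\alpha)$.

Let $D^*$ be the basic staircase that assigns $Kd_s/\ell$ clusters to sequence $s$, and a total of $N\alpha_t/2$ participants to each of the two sampled cells in period $t$. These proportions depend only on $T$ and $\rho_1$. Let $\kappa=(\rho_2-\rho_1^2)/(1-\rho_1^2)$ be the lag-two partial autocorrelation.

**Theorem 3.5 (Global optimality of the basic staircase).** *Let $T\ge3$ and let $R$ be a potential matrix. Then $D^*$ is the best basic staircase, and its variance is*

$$\operatorname{Var}(\hat\theta)=\frac{4\sigma^2}{N}+\frac{\tau^2\ell^2}{K}. \tag{9}$$

*It minimises the variance among all designs with $K$ clusters and $N$ participants if and only if both*

$$\sin(\xi_{t+1}+\phi)+\kappa\sin\xi_t\le\ell\cot\phi\qquad(1\le t<T) \tag{10}$$

*and*

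$$\frac NK\,\tau^2\ell\,(1+\rho_{T-1}-\ell)\le4\sigma^2. \tag{11}$$

Only three correlations enter these conditions. If (10) fails, widening the staircase by one cell on each side lowers the variance. If (11) fails, opening the two corner cells lowers it. Condition (11) is therefore an exact threshold for hot spots, and it covers decaying correlation.

With a budget $\mathcal B$ in place of fixed $K$ and $N$, the design $D^*$ with $N/K=2\sigma\sqrt{c_c}/(\tau\ell\sqrt{c_p})$ has variance $(2\sigma\sqrt{c_p}+\tau\ell\sqrt{c_c})^2/\mathcal B$. It is cost-optimal if and only if (10) holds and

$$\tau\sqrt{c_c}\,(1+\rho_{T-1}-\ell)\le2\sigma\sqrt{c_p}. \tag{12}$$

### 3.3 Trials with many periods

Rescale the trial to unit duration and let $\rho_h=k(h/T)$, where $k(z)=\int_{[0,\infty)}e^{-\lambda z}\,\nu(d\lambda)$. Assume that the probability measure $\nu$ has positive mean and finite second moment.

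**Theorem 3.6 (Sharp threshold).** *Fix $k$, $\tau$ and $\sigma$, and let $T\to\infty$.*

1. *If $k'(0)^2+2k''(0)<4\pi^2$ and $N/K=o(\sqrt T)$, then $D^*$ is exactly optimal among all designs for all large $T$.*
2. *If $k'(0)^2+2k''(0)>4\pi^2$, then for all large $T$ no basic staircase is optimal, whatever $K$ and $N$ are.*

Under exponential decay, the inequality in part 1 reads

$$k(1)>e^{-2\pi/\sqrt3}\approx0.027 .$$

In this limit, two sampling periods per cluster are exactly optimal unless more than 97% of the correlation is lost over the course of the trial.

### 3.4 Closed cohorts

Suppose now that every cluster has a cohort of the same size, and that each cell is measured fully or not at all. Let the cell means have variance $v$ and completely monotone correlations $\psi_h$, with $0<\psi_1<1$. This covers both correlation structures of Pain and Singh (2026), since individual effects and errors only add mass at $1$ and $0$.

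**Theorem 3.7.**

1. *Consider the basic SCD with $S\ge3$ sequences, each measured once before and once after its switch. Apply Lemma 3.4 with $T=S-1$ and $\rho_1=\psi_1$. The unique optimal allocation proportions are $(d_0,\dots,d_{S-1})/\ell$, and the variance is $v\ell^2/K$.*
2. *Every unidirectional design with $C$ measured cluster-periods has variance at least $4v(1-\psi_1)/C$. Over $T$ periods, a basic staircase attains this bound to within the factor*
$$1+\frac{\pi^2(1+\psi_1)}{(1-\psi_1)(T+1)^2}.$$

For $S=3$, part 1 gives $\alpha=(1/2,1/2)$ and the outer proportion $1/\{2+\sqrt{2(1-\psi_1)}\}$, in agreement with Pain and Singh (2026). Part 2 solves the problem of Hooper and Girling (2026) up to relative error $O(T^{-2})$ for every fixed correlation sequence of this kind.

## 4. Numerical Analysis

Under exponential decay, $\rho_h=r^h$ and $\kappa=0$, so $\ell\ge\tan\phi$ suffices for (10). Evaluating (6) shows that this holds for $T\le9$ when $r=0.8$, and for $T\le23$ when $r=0.9$. The limit in Theorem 3.6 is approached slowly: for $r=0.9$ it would suggest $T\le34$. Condition (10) should therefore be used when planning a trial.

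For an illustration we take the PROMPT trial parameters used by Pain and Singh (2026): $T=6$, $\tau^2=0.032$, $\sigma^2=0.968$ and $r=0.93$. We assume cross-sectional sampling and exponential decay. Then $\ell\approx0.621$ exceeds $\tan\phi\approx0.395$, and (11) holds for mean cluster sizes up to 181. Throughout that range $D^*$ is the best of all designs. Table 1 gives it for a mean cluster size of 40.

*Table 1. The optimal design for $N/K=40$. Participants per cluster are rounded.*

| Sequence $s$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| Proportion of clusters | 0.2175 | 0.1109 | 0.1138 | 0.1156 | 0.1138 | 0.1109 | 0.2175 |
| Control participants, period $s$ | – | 24 | 30 | 33 | 34 | 31 | 12 |
| Treated participants, period $s+1$ | 12 | 31 | 34 | 33 | 30 | 24 | – |

With $K=40$ and $N=1600$, the variance is $0.00273$. The usual five-sequence basic staircase, with eight clusters per sequence and 20 participants per cell, uses the same resources and has variance $0.00359$. The reduction is 24%. Part of it arises because the usual design samples its first and last periods under only one condition.

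## 5. Discussion

The staircase pattern follows from two sign conditions on the inverse covariance matrix, and it can fail if either is dropped. Exchangeability and stationarity are not needed. For stationary correlation, the choice between the basic staircase and all of its competitors reduces to two explicit conditions.

Our results assume a constant treatment effect, unrestricted period effects, known covariance parameters and real-valued cell sizes. Caps may vary between periods but not between clusters. Theorem 3.1 and Proposition 3.3 hold for whole numbers of clusters, whereas the other design results optimise proportions. Theorems 3.5 and 3.6 require enough capacity in each cell to run $D^*$. When $D^*$ exceeds a cap, or when (10) or (11) fails, we determine the shape of the optimum but give no closed form. We also do not prove the exact conjecture of Hooper and Girling (2026) for cells that must be measured fully or not at all.

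---

# Supplementary Material

## S1. Potential matrices

**Lemma S1 (Maximum principle).** *Let $Q$ be positive definite with nonpositive off-diagonal entries. If $(Qw)_t\ge0$ at every $t$ with $w_t<0$, then $w\ge0$.*

*Proof.* Split $w=w^+-w^-$ into its positive and negative parts. Their supports are disjoint, so $(w^-)^\top Qw^+\le0$. Hence

$$0\le(w^-)^\top Qw\le-(w^-)^\top Qw^-,$$

which forces $w^-=0$. ∎

*Proof of Proposition 2.1.* The matrix $(r^{|t-t'|})$ is positive definite for $0\le r<1$ and semidefinite for $r=1$. The mixture is therefore positive definite. Since the sign conditions pass to positive definite limits, we may assume that $\nu$ has finitely many atoms $r_i$, all in $(0,1)$.

With $z=2-2\cos\omega$, the spectral density is

$$f=\sum_{h\in\mathbb Z}\rho_{|h|}\cos(h\omega)=\sum_i\frac{C_i}{z+\zeta_i},\qquad C_i>0,\quad \zeta_i=\frac{(1-r_i)^2}{r_i}.$$

As a rational function of $z$, it has negative derivative away from its poles and one zero between each pair of consecutive poles. Counting degrees shows that there are no other zeros. Consequently

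$$\frac1f=E_0+E_1z-\sum_i\frac{C_i'}{z+\zeta_i'},\qquad E_1,\,C_i',\,\zeta_i'>0 .$$

Each $1/(z+\zeta_i')$ is a positive multiple of the spectral density of an exponential decay model, so its Fourier coefficients are positive. The Fourier coefficients $q_h$ of $1/f$ thus satisfy $q_h\le0$ for $h\neq0$. Evaluating at $\omega=0$ gives $\sum_hq_h>0$.

Consider the random walk on $\mathbb Z$ that jumps by $h\ne0$ with probability $-q_h/q_0$ and is otherwise killed. Expanding $f$ as a geometric series shows that $q_0\rho_{|t-t'|}$ is its expected number of visits to $t'$ when started at $t$. Recording only its visits to $\{1,\dots,T\}$ gives a Markov chain with a substochastic transition matrix $P$ and the same visit counts on that set. Hence $(\rho_{|t-t'|})^{-1}=q_0(I-P)$, which has the required signs. ∎

## S2. Existence, uniqueness and optimality conditions

The function $F$ is jointly convex, lower semicontinuous and coercive in $a$, and the set (3) is compact. Because $s_1<s_J$, the constraints (1) have a solution. A minimiser $(a,n)$ therefore exists.

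The term $\sum_jK_ja_j^\top\Sigma a_j$ is strictly convex, so all minimisers share the same $a$. Strict convexity of $1/n$ then determines $n_{jt}$ wherever $a_{jt}\neq0$. Using the fewest participants forces $n_{jt}=0$ in every other cell. This proves uniqueness.

The sample size constraint is slack when all $n_{jt}$ are small and positive. By Slater's condition there is $\lambda\ge0$ such that $(a,n)$ minimises $F+\lambda\sum_{j,t}K_jn_{jt}$ subject only to (1) and the caps. Minimising cell by cell gives

$$n_{jt}=\min\{M_t,\ \sigma|a_{jt}|/\sqrt\lambda\}, \tag{S1}$$

with the conventions following (2) when $\lambda=0$. Define

$$H_t(z)=\tfrac12\inf_{0\le n\le M_t}\big(\sigma^2z^2/n+\lambda n\big).$$

This function is finite, convex and even. The array $a$ minimises $\sum_jK_j\{\frac12a_j^\top\Sigma a_j+\sum_tH_t(a_{jt})\}$ subject to (1). Hence there are $\mu\in\mathbb R$ and $\gamma\in\mathbb R^T$ such that

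$$\Sigma a_j+g_j=\mu x_j-\gamma,\qquad g_{jt}\in\partial H_t(a_{jt}). \tag{S2}$$

Multiplying by $K_ja_j^\top$, summing, and using (1) and $a_{jt}g_{jt}\ge0$ shows that $\mu>0$.

## S3. Proof of the staircase theorem

**Lemma S2 (Comparison of two groups).** *Let $\Sigma$ be a potential matrix and let $i<j$. In the optimal design, $a_{it}\le a_{jt}$ if $x_{it}=x_{jt}$, and $a_{it}\ge a_{jt}$ if $x_{it}>x_{jt}$.*

*Proof.* Put $d=a_i-a_j$, $w=\Sigma d$ and $\chi=x_i-x_j\in\{0,1\}^T$. By (S2), $g_i-g_j=\mu\chi-w$. Subgradients of a convex function are monotone, so

$$d_t(\mu\chi_t-w_t)\ge0\quad\text{for every }t. \tag{S3}$$

If $w_t<0$, then (S3) gives $(Qw)_t=d_t\ge0$. Lemma S1 yields $w\ge0$.

Now let $\chi_t=0$. If $w_t>0$, then (S3) gives $d_t\le0$. If $w_t=0$, then $d_t=\sum_{t'\ne t}Q_{tt'}w_{t'}\le0$. This proves the first claim.

Next put $w'=\mu\mathbf 1-w$, so that $Qw'=\mu Q\mathbf 1-d\ge-d$. If $w'_t<0$, then $w_t>\mu\ge\mu\chi_t$. By (S3), $d_t\le0$, and so $(Qw')_t\ge0$. Lemma S1 yields $w'\ge0$.

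Now let $\chi_t=1$. If $w'_t>0$, then (S3) gives $d_t\ge0$. If $w'_t=0$, then $d_t\ge-(Qw')_t=-\sum_{t'\neq t}Q_{tt'}w'_{t'}\ge0$. ∎

*Proof of Theorem 3.1.* Section S2 gives existence and uniqueness.

$(1\Rightarrow2)$ Lemma S2 gives (5). The absolute values of a nondecreasing list are first nonincreasing and then nondecreasing. By (S1), the same is true of (4).

$(2\Rightarrow1)$ We first find the limit of the optimal design for large $N$. Without caps, the Cauchy–Schwarz inequality shows that $n_{jt}\propto|a_{jt}|$ and that $a$ minimises

$$\sum_jK_ja_j^\top\Sigma a_j+\frac{\sigma^2}{N}\Big(\sum_jK_j\|a_j\|_1\Big)^2$$

subject to (1). As $N\to\infty$ these minimisers remain bounded, and every limit point minimises the first term. They therefore converge to its unique minimiser,

$$a_j\propto Q(x_j-\bar x),\qquad \bar x=\sum_jK_jx_j\Big/\sum_jK_j . \tag{S4}$$

Suppose that $\Sigma$ is not a potential matrix, and choose a row $t$ of $Q$ that violates a sign condition. List the numbers $(Qx^{(s)})_t$ in the order $s=t,\dots,T,0,\dots,t-1$. Their successive differences are

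$$-Q_{t,t+1},\ \dots,\ -Q_{tT},\ (Q\mathbf 1)_t,\ -Q_{t1},\ \dots,\ -Q_{t,t-1}.$$

At least one difference is negative, while their sum is $Q_{tt}>0$. The list is thus not monotone. It contains three entries $y,y',y''$, in that order, with $y'$ strictly outside the closed interval between $y$ and $y''$.

Use the three corresponding sequences, with $H$, $1$ and $H$ clusters respectively. As the integer $H$ grows, $\bar y=(Q\bar x)_t$ tends to $(y+y'')/2$. Fix $H$ so large that

$$|y'-\bar y|>\max\{|y-\bar y|,\ |y''-\bar y|\}.$$

By (S4), for large $N$ the middle entry of (4) strictly exceeds the other two. That optimal design is not a wrapped staircase. ∎

## S4. Hot spots and observation windows

*Proof of Theorem 3.2.* Multiplying all $K_j$ by $h$ multiplies the cost by $h$ and divides the variance by $h$. A cost-optimal design therefore minimises variance times cost. Let $\lambda_0$ be its variance divided by its cost. By the arithmetic–geometric mean inequality, the design and its coefficients minimise

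$$F+\lambda_0\Big(c_c\sum_jK_j+c_p\sum_{j,t}K_jn_{jt}\Big). \tag{S5}$$

Holding the $K_j$ fixed, we obtain (S1) and (S2) with $\lambda=\lambda_0c_p$, and hence (5). Near zero, $H_t(z)=\sigma\sqrt\lambda\,|z|$. So whenever $a_{jt}\ne0$, the subgradient $g_{jt}$ has the sign of $a_{jt}$ and $|g_{jt}|\ge\sigma\sqrt{\lambda_0c_p}$.

For one group, replace $(K_j,a_j,n_j)$ by $(hK_j,a_j/h,n_j/h)$ with $h\ge1$. This preserves (1) and the caps. The only part of (S5) that changes is $K_j(a_j^\top\Sigma a_j/h+\lambda_0c_ch)$. Minimality at $h=1$ gives $a_j^\top\Sigma a_j\le\lambda_0c_c$, and so by Cauchy–Schwarz

$$|(\Sigma a_j)_t|\le\sqrt{\lambda_0c_c\Sigma_{tt}}.$$

Suppose that $a_{it}>0>a_{jt}$ and $x_{it}\le x_{jt}$. Subtracting the two equations (S2) gives

$$2\sigma\sqrt{\lambda_0c_p}\le g_{it}-g_{jt}\le2\sqrt{\lambda_0c_c\Sigma_{tt}},$$

contrary to the hypothesis. By (1), a column with a nonzero coefficient contains both signs. Thus every positive coefficient belongs to a treated cell and every negative coefficient to a control cell. The inequalities for $n$ follow from (5) and (S1). ∎

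*Proof of Proposition 3.3.* All $H_t$ are equal. With $c_j=\tau_0^2\mathbf 1^\top a_j$, equation (S2) becomes $\omega^2a_{jt}+g_{jt}=\mu x_{jt}-c_j-\gamma_t$. Hence

$$a_{jt}=G(\mu x_{jt}-c_j-\gamma_t)$$

for a single nondecreasing function $G$.

Suppose that $z\le z'$ in $\mathbb R^J$ and that scalars $b,b'$ satisfy $\sum_jK_jG(z_j-b)=\sum_jK_jG(z_j'-b')=0$. We claim that $G(z_j-b)\ge G(z'_j-b')$ wherever $z_j=z_j'$. This is immediate if $b\le b'$. If $b>b'$, each term of the first sum is at most the corresponding term of the second, so corresponding terms are equal.

For $t<t'$, take $z_j=\mu x_{jt}-c_j$ and $z'_j=\mu x_{jt'}-c_j$, with $b=\gamma_t$ and $b'=\gamma_{t'}$. The claim gives $a_{jt}\ge a_{jt'}$ whenever $x_{jt}=x_{jt'}$. Next take $z_j=\mu(x_{jT}-1)-c_j$ and $z_j'=\mu x_{j1}-c_j$, with $b=\gamma_T-\mu$ and $b'=\gamma_1$. This gives $a_{jT}\ge a_{j1}$ whenever $0<s_j<T$. Therefore

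$$a_{j,s_j+1}\ge\dots\ge a_{jT}\ge a_{j1}\ge\dots\ge a_{j,s_j},$$

and (S1) completes the proof. ∎

## S5. Derivation of the best basic staircase

*Proof of Lemma 3.4.* Put $A=\sin(\phi/2)$ and $B=\cos(\phi/2)$. For every $\alpha$,

$$d_s(\alpha)^2=A^2(\alpha_s+\alpha_{s+1})^2+B^2(\alpha_s-\alpha_{s+1})^2. \tag{S6}$$

Since $L$ is a norm, a minimiser exists. It has no negative entry, because otherwise replacing it by $|\alpha|/\|\alpha\|_1$ would lower $L$. By (S6), $\ell>2A=\sqrt{2(1-\rho_1)}$. This is the lower bound in (8), and it implies $\ell>1-\rho_1$.

Suppose that $\alpha_t=0$ for some $1\le t\le T$, and choose such a $t$ next to a positive entry. Raising $\alpha_t$ to $\varepsilon$ changes one term of $L$ by $-\rho_1\varepsilon+o(\varepsilon)$ and another by at most $\varepsilon$. After division by $1+\varepsilon$, the value of $L$ falls below $\ell$ for small $\varepsilon$. This contradiction shows that every minimiser is positive.

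For $1\le t\le T+1$, define $\xi_t\in[0,\pi]$ by

$$\cos\xi_t=\frac{\alpha_t-\rho_1\alpha_{t-1}}{d_{t-1}},\qquad \sin\xi_t=\frac{\alpha_{t-1}\sin\phi}{d_{t-1}}. \tag{S7}$$

The addition formulae give

$$\cos(\xi_t+\phi)=\frac{\rho_1\alpha_t-\alpha_{t-1}}{d_{t-1}},\qquad \sin(\xi_t+\phi)=\frac{\alpha_t\sin\phi}{d_{t-1}}. \tag{S8}$$

Thus $\xi_t\in[0,\pi-\phi]$, $\xi_1=0$, $\xi_{T+1}=\pi-\phi$, and (7) holds. At the minimiser all partial derivatives of $L$ are equal, and by homogeneity their common value is $\ell$. Since $\partial L/\partial\alpha_t=\cos\xi_t-\cos(\xi_{t+1}+\phi)$, this proves (6).

The value of $\ell$ determines the angles in (6). By induction, a larger value gives a strictly larger $\xi_t$ for every $t\ge2$, so only one value meets the terminal condition. Equation (7) then determines $\alpha$. Reversal leaves $L$ unchanged, so uniqueness gives $\alpha_t=\alpha_{T+1-t}$.

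For the upper bound, take $\tilde\alpha_t=f_t^2$ with $f_t=\sqrt{2/(T+1)}\,\sin\{\pi t/(T+1)\}$. Put $W_s=(f_s^2+f_{s+1}^2)/2$, so that $\sum_t\tilde\alpha_t=\sum_sW_s=1$. By (S6),

$$d_s(\tilde\alpha)^2\le4A^2W_s^2+4B^2W_s(f_{s+1}-f_s)^2 .$$

Also $\sum_s(f_{s+1}-f_s)^2=4\sin^2\{\pi/(2T+2)\}\le\pi^2/(T+1)^2$. The Cauchy–Schwarz inequality now gives

$$\ell^2\le\sum_s\frac{d_s(\tilde\alpha)^2}{W_s}\le4A^2+\frac{4B^2\pi^2}{(T+1)^2},$$

which is the upper bound in (8). ∎

## S6. Global optimality of the basic staircase

*Proof of Theorem 3.5.*

**Reduction.** For any design and any $a$ satisfying (1), put $b_s=\sum_{j:s_j=s}K_ja_j$. Then

$$\sum_sb_s=0,\qquad\sum_sb_s^\top x^{(s)}=1. \tag{S9}$$

Let $X(b)=\sum_s(b_s^\top Rb_s)^{1/2}$ and $Y(b)=\sum_s\|b_s\|_1$. The Cauchy–Schwarz and triangle inequalities give

$$F(a,n)\ge\Phi(b):=\frac{\tau^2}KX(b)^2+\frac{\sigma^2}NY(b)^2 .$$

Conversely, any $b$ satisfying (S9) attains equality in a design with one group for each nonzero $b_s$. It suffices to take $K_s\propto(b_s^\top Rb_s)^{1/2}$ and $K_sn_{st}\propto|b_{st}|$. The smallest variance is therefore the minimum of the convex function $\Phi$ subject to (S9).

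In a basic staircase, (S9) forces $b_s=\tilde\alpha_{s+1}e_{s+1}-\tilde\alpha_se_s$ for some $\tilde\alpha$ with sum one. Here $e_1,\dots,e_T$ are the unit vectors and $e_0=e_{T+1}=0$. Then $X=L(\tilde\alpha)\ge\ell$ and $Y=2\|\tilde\alpha\|_1\ge2$, with equality in both at $\tilde\alpha=\alpha$. This proves (9) and shows that $D^*$ is the best basic staircase. From now on $b$ denotes its coefficients.

**Optimality conditions.** Put $u_s=Rb_s/d_s$, with entries $u_s(t)$, and $\eta=2\sigma^2K/(N\tau^2\ell)$. By convexity, $b$ minimises $\Phi$ if and only if there are $\mu$, $\gamma$ and $g_s\in\partial\|\cdot\|_1(b_s)$ with

$$u_s+\eta g_s=\mu x^{(s)}+\gamma\qquad(0\le s\le T). \tag{S10}$$

By (S7), (S8) and (6),

$$u_{t-1}(t)=\cos\xi_t,\qquad u_t(t)=\cos\xi_t-\ell .$$

In the two sampled cells of period $t$, we have $g_{t-1}(t)=1$ and $g_t(t)=-1$. These force $\mu=\ell+2\eta$ and $\gamma_t=u_t(t)-\eta$. All other entries of $g$ are free in $[-1,1]$. Hence (S10) is equivalent to

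$$0\le u_s(t)-u_{t-1}(t)\le2\eta\quad(s<t),\qquad 0\le u_t(t)-u_s(t)\le2\eta\quad(s\ge t). \tag{S11}$$

**Necessity.** For $1\le t<T$, (S7) gives

$$u_{t-1}(t+1)=\frac{\rho_1\alpha_t-\rho_2\alpha_{t-1}}{d_{t-1}}=\cos\phi\cos\xi_t-\kappa\sin\phi\sin\xi_t .$$

Substitute $\cos\xi_t=\ell+\cos(\xi_{t+1}+\phi)$ and subtract $u_t(t+1)=\cos\{(\xi_{t+1}+\phi)-\phi\}$. This gives

$$u_{t-1}(t+1)-u_t(t+1)=\ell\cos\phi-\sin\phi\,\{\sin(\xi_{t+1}+\phi)+\kappa\sin\xi_t\}. \tag{S12}$$

By (S11) this is nonnegative, which is (10). Also $u_0=Re_1$ and $\cos\xi_T=\ell-1$, so

$$u_0(T)-u_{T-1}(T)=1+\rho_{T-1}-\ell .$$

By (S11) this is at most $2\eta$, which is (11).

The same optimality conditions apply when only some of the empty cells are made available. A violated inequality therefore means that opening the corresponding cell allows a smaller variance.

**Sufficiency.** Assume (10) and (11). Fix $1\le t\le T$ and let $w=u_{t-1}-u_t$. The vector $R^{-1}w$ vanishes outside $\{t-1,t,t+1\}$. We check the sign of $w$ at those three coordinates.

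- We have $w(t)=\ell>0$.
- If $t<T$, then $w(t+1)\ge0$ by (S12).
- If $t>1$, symmetry of $\alpha$ gives $u_{T-s}(T+1-i)=-u_s(i)$. Thus $w(t-1)$ is the left side of (S12) at index $T+1-t$, and is nonnegative.

Lemma S1 yields $w\ge0$. Hence

$$u_0\ge u_1\ge\dots\ge u_T,$$

which proves both lower bounds in (S11).

Now let $w'=(1+\rho_{T-1})\mathbf 1-(u_0-u_T)$. Since $u_0-u_T=R(e_1+e_T)$, the vector $w'$ vanishes at coordinates $1$ and $T$. At every other coordinate, $R^{-1}w'$ equals $(1+\rho_{T-1})R^{-1}\mathbf 1$ and is nonnegative. Lemma S1 gives $w'\ge0$. By the ordering of the $u_s$, each difference in (S11) is at most

$$u_0(t)-u_T(t)-\ell\le1+\rho_{T-1}-\ell\le2\eta .$$

This proves (S11). ∎

**Budget version.** Minimising $\Phi$ over $c_cK+c_pN=\mathcal B$ gives $(\tau\sqrt{c_c}\,X+\sigma\sqrt{c_p}\,Y)^2/\mathcal B$, attained at $N/K=\sigma Y\sqrt{c_c}/(\tau X\sqrt{c_p})$. The optimality condition is again (S10), now with $\eta=\sigma\sqrt{c_p}/(\tau\sqrt{c_c})$. The proof above gives (10) and (12).

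**Sharpness of Theorem 3.2.** Suppose that this $\eta$ is below $1$, and choose $T\ge3$ with $1-1/T>\eta$. Let $r\to1$ under exponential decay. Then $L(\alpha)$ tends to $\sum_s|\alpha_{s+1}-\alpha_s|$ uniformly on the simplex, so $\ell\to2/T$. For $r$ near $1$, condition (10) holds and (12) fails.

Any coefficients with the signs stated in Theorem 3.2 have $Y=2$, by (S9). Theorem 3.5, applied with small $N$, shows that they also have $X\ge\ell$. They are therefore no better than $D^*$, which is not cost-optimal.

## S7. Derivation of the threshold for many periods

*Proof of Theorem 3.6.* By Proposition 2.1, Theorem 3.5 applies. Let $\lambda_1=-k'(0)$ and $\lambda_2=k''(0)$ be the first two moments of $\nu$. The quantity $\rho_2-\rho_1^2$ is the variance of $e^{-\lambda/T}$ under $\nu$. With $A,B$ as in Section S5, dominated convergence gives

$$2A^2=1-\rho_1=\frac{\lambda_1+o(1)}T,\qquad 0\le\kappa=\frac{\lambda_2-\lambda_1^2+o(1)}{2\lambda_1T}. \tag{S13}$$

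Put $\delta=\ell-2A$. By (8), $0<\delta\le\pi^2/(AT^2)$. Hence $\delta/A=O(1/T)$ and $\ell=O(T^{-1/2})$. In particular, (11) holds for large $T$ when $N/K=o(\sqrt T)$. It remains to decide (10).

**Asymptotics of $\delta$.** Define

$$y_t=-\cos(\xi_t+\phi/2),\qquad G(y)=\delta+2A\big(1-\sqrt{1-y^2}\big).$$

Then $y_1=-B$ and $y_{T+1}=B$, and (6) becomes

$$B(y_{t+1}-y_t)=\tfrac12\{G(y_t)+G(y_{t+1})\}. \tag{S14}$$

The steps $y_{t+1}-y_t$ are positive and at most $\ell/B$, which tends to zero. We claim that, uniformly in $t$ and in $y\in[y_t,y_{t+1}]$,

$$G(y)=(1+o(1))(y_{t+1}-y_t). \tag{S15}$$

On $[-3/4,3/4]$ the function $G$ has Lipschitz constant $O(A)=o(1)$. So (S14) gives (S15) for the steps inside that interval. For large $T$, every other step lies in $\{|y|\ge1/2\}$. There $G/A$ is bounded away from zero and has a modulus of continuity independent of $T$. So (S14) gives (S15) for these steps as well.

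Summing over the steps,

$$T=(1+o(1))\int_{-B}^B\frac{dy}{G(y)}=(1+o(1))\frac{\pi}{\sqrt{A\delta}} .$$

For the last equality, substitute $y=z\sqrt{\delta/A}$. Then $\delta/G(y)$ is bounded by $1/(1+z^2)$ and converges to it, so dominated convergence applies. Thus $\delta=(1+o(1))\pi^2/(AT^2)$, and

$$\ell\cot\phi=\Big(1+\frac\delta{2A}\Big)\frac{1-2A^2}{\sqrt{1-A^2}}=1+\frac1T\Big(\frac{\pi^2}{\lambda_1}-\frac{3\lambda_1}4\Big)+o(1/T). \tag{S16}$$

**The left side of (10).** It is at most $1+\kappa$ for every $t$. Choose $t$ with $y_t\le-A<y_{t+1}$. By (S15) this step has length $O(\delta+A^3)=O(T^{-3/2})$, so $t<T$ for large $T$. The point $y=-A$ corresponds to $\xi=\pi/2-\phi$. Hence both $\xi_t$ and $\xi_{t+1}$ equal $\pi/2-\phi+O(T^{-3/2})$. It follows that the maximum over $t$ of the left side of (10) is $1+\kappa+o(1/T)$.

Combining this with (S13) and (S16),

$$T\Big[\ell\cot\phi-\max_{1\le t<T}\{\sin(\xi_{t+1}+\phi)+\kappa\sin\xi_t\}\Big]\longrightarrow\frac{4\pi^2-\lambda_1^2-2\lambda_2}{4\lambda_1}.$$

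Both assertions now follow from Theorem 3.5. ∎

## S8. Closed cohorts

*Proof of Theorem 3.7.*

**Part 1.** The first and last of the $S+1$ calendar periods are each observed in a single sequence. Their coefficients therefore vanish in an unbiased estimator. On the remaining $S-1$ periods, the coefficients have the basic staircase form of Section S6. Numbering the sequences from $0$, the variance is

$$v\min_{\sum_t\tilde\alpha_t=1}\ \sum_{s=0}^{S-1}\frac{d_s(\tilde\alpha)^2}{K_s}\ \ge\ \frac{v\ell^2}K .$$

By Cauchy–Schwarz and the uniqueness in Lemma 3.4, equality holds exactly when $K_s=Kd_s/\ell$.

**Part 2.** Consider a cluster measured at times $t_1<\dots<t_p$. Let $z_i=1$ if it is treated at $t_i$, and $z_i=-1$ otherwise. For $0\le r<1$, put $R_r=(r^{|t_i-t_{i'}|})$ and $r_i=r^{t_{i+1}-t_i}$. The Markov factorisation gives

$$z^\top R_r^{-1}z=1+\sum_{i=1}^{p-1}\frac{(z_{i+1}-r_iz_i)^2}{1-r_i^2}.$$

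A summand with no sign change is at most $1$. There is at most one sign change, and its summand is at most $(1+r)/(1-r)$. Hence $z^\top R_r^{-1}z\le p/(1-r)$. By Cauchy–Schwarz, every coefficient vector $a$ satisfies

$$a^\top R_ra\ge(1-r)(a^\top z)^2/p .$$

This also holds at $r=1$. Integrating over the mixing measure of $(\psi_h)$ shows that the cluster contributes at least $v(1-\psi_1)(a^\top z)^2/p$ to the variance. Summed over clusters, the values of $a^\top z$ total $2$ by (1), and the values of $p$ total $C$. A further application of Cauchy–Schwarz gives $\operatorname{Var}(\hat\theta)\ge4v(1-\psi_1)/C$.

Finally, the basic staircase over $T$ periods with $K_s=Kd_s/\ell$ has variance $v\ell^2/K$ and uses $C\le2K$ cluster-periods. Its variance is thus at most $2v\ell^2/C$, and (8) gives the stated factor. ∎
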